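\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\wh}{\widehat}

\title[Orbit realization for all invariant measures]{Orbit realization for all invariant measures at once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a minimal homeomorphism of the Cantor space, and $S$ an aperiodic zero-dimensional system with an affinely homeomorphic simplex of invariant measures. We show that some homeomorphism with the same orbits as $T$ is isomorphic to $S$ for all invariant measures simultaneously. This extends theorems of Ormes and Kornfeld--Ormes from countably many ergodic measures to arbitrary simplices. We also prove a version, with one exceptional point, for free minimal actions of every countably infinite amenable group. Both proofs combine the absorption theorem with cutting and stacking in an ample group.
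\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be a minimal homeomorphism of the Cantor space $X$, and let $M(T)$ be its simplex of invariant Borel probability measures. Giordano, Putnam and Skau \cite{GPS} proved that $M(T)$, viewed as a set of measures on $X$, determines $T$ up to orbit equivalence. Each $\mu\in M(T)$ also gives a measure-preserving system $(X,\mu,T)$. We ask how much freedom the orbit equivalence class leaves to these systems.

For one ergodic measure there is no constraint. Ormes \cite{O} showed that any aperiodic ergodic system is isomorphic to $(X,\mu,T')$ for some homeomorphism $T'$ with the same orbits as $T$. This is a topological form of Dye's theorem, and it contains the Jewett--Krieger theorem. Kornfeld and Ormes \cite{KO} extended it to countably many ergodic measures.

For uncountable families some restriction is unavoidable, since for instance not every function is an entropy function \cite{DS}. Downarowicz \cite{D} proved that a family which occurs in an aperiodic zero-dimensional system also occurs in a minimal one, and further families are realized in \cite{DK}. These constructions do not prescribe the orbit equivalence class. The problem left by the two lines of work is whether one can prescribe both the class and the systems carried by all invariant measures. To our knowledge it was open beyond the countable case.

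We show that one can (Theorem \ref{t:main}). \emph{If $S$ is an aperiodic zero-dimensional system and $\pi\colon M(S)\to M(T)$ is an affine homeomorphism, then there are a homeomorphism $T'$ with the same orbits as $T$ and a single Borel map which is an isomorphism from $(S,\nu)$ to $(T',\pi(\nu))$ for every $\nu\in M(S)$.} One may also prescribe the dynamics on countably many disjoint closed faces of $M(T)$, and there is a version for strong orbit equivalence.

The method is not tied to $\Z$. In Theorem \ref{t:amenable} we replace $S$ by a free minimal action of any countably infinite amenable group, and obtain a topological form of the Ornstein--Weiss theorem \cite{OW}. The price is one exceptional point: the new action fixes it, acts freely elsewhere, and otherwise has the orbits of $T$. For groups with torsion one cannot in general have a free action on all of $X$. Note that we change the topological model of the action. We do not decide whether a \emph{given} free minimal action of an amenable group is orbit equivalent to a $\Z$-action, as it is for $\Z^d$ \cite{GMPS}.

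We apply a special case of Matui's absorption theorem \cite{Ma}, in the ample group setting of Melleray's proof \cite{M}. Cutting orbits along a small closed set changes the ample group that induces them, but Krieger's theorem and a Hilbert hotel argument show that it does not change the orbit equivalence class. We use this to \emph{choose} a convenient ample group inside the class of $T$: one with exactly the orbits of $T$, or one whose towers satisfy no congruence condition. We then rearrange the towers of that group so that they copy long orbit segments of the target system.

Copying names onto towers is classical, and is also the method of \cite{O,KO}. The difficulty here is to do it for a whole simplex at once. We never match the measures of the towers exactly. We only maintain an inequality between affine functions, and the discrepancy is stored and reused at the next step.

The paper is organized as follows. After some background, we apply the absorption theorem in Section \ref{s:abs}. Section \ref{s:amen} treats amenable groups; this case comes first because the exceptional point makes it easier. Section \ref{s:Z} proves the theorem for $\Z$, and the last section relates it to earlier results.

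\section{Background and vocabulary}

The letter $X$ always denotes the Cantor space. All other spaces on which groups act are compact, metrizable and zero-dimensional, and all actions are continuous. We write $M(Y)$, or $M(S)$, or $M(\Gamma)$, for the simplex of invariant probability measures of an action. An invariant Borel set is \emph{full} if it has measure one for each of them.

We write $\Aff(K)$ for the continuous affine functions on $K$. For a clopen set $C$ we put $\wh C(\nu)=\nu(C)$. Inequalities between such functions are pointwise; by compactness, a strict inequality has a uniform margin.

\begin{defn}
Consider actions of a group on $Y$ and on $X$, and a map $\pi$ from $M(Y)$ to measures on $X$. We say that $X$ \emph{realizes $Y$ along $\pi$} if there is an equivariant Borel injection $\Phi$ from a full subset of $Y$ into $X$ such that $\Phi_*\nu=\pi(\nu)$ for all $\nu\in M(Y)$.
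\end{defn}

An \emph{ample group} is a countable, locally finite group $\Gamma$ of homeomorphisms of $X$ whose elements have clopen fixed-point sets, and which contains every homeomorphism that is locally given by elements of $\Gamma$.

For us, a \emph{unit system} is a finite subgroup of $\Gamma$ together with an invariant clopen partition, such that an element preserving an atom is the identity on it. The orbits of atoms are called \emph{towers}. For a tower $w$, we write $h_w$ for its number of atoms, called its \emph{height}, and $D_w$ for one of its atoms. Every finite subset of $\Gamma$ lies in the group of a unit system with arbitrarily small atoms \cite{K}. We let $\Per(\Gamma)$ be the set of positive integers that divide all the heights of some unit system.

A \emph{pile} is a compact open subset $P$ of $X\times\mathbb N$. The function $\wh P\in\Aff(M(\Gamma))$ is the sum of the measures of its layers. A \emph{$\Gamma$-map} is an injection between piles which locally has the form $(x,i)\mapsto(\gamma x,i')$ with $\gamma\in\Gamma$. The next lemma is standard. Its first part is the density theorem for simple dimension groups, and its second is the Glasner--Weiss lemma; see \cite{GW,P}.

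\begin{lemma}\label{l:piles}
Let $\Gamma$ be a minimal ample group.
\begin{enumerate}
\item If $u,u'\in\Aff(M(\Gamma))$ and $0\le u<u'$, there is a pile $Z$ with $u<\wh Z<u'$.
\item If $\wh P<\wh Q$, there is a $\Gamma$-map from $P$ into $Q$. Its image can be made to avoid any given point.
\end{enumerate}
\end{lemma}

\begin{defn}
A \emph{$\Gamma$-castle} is a $\Gamma$-map $j\colon\bigsqcup_v Z_v\times S_v\to X$, where $v$ ranges over a finite set, the $Z_v$ are nonempty piles and the $S_v$ are finite sets. Its \emph{floors} are the sets $j(Z_v\times\{s\})$, and its \emph{columns} are the sets $j(\{z\}\times S_v)$.
\end{defn}

A unit system \emph{refines} $j$ if each column lies in an orbit of its group and each floor is a union of atoms. Such unit systems exist, with arbitrarily large group and arbitrarily small atoms. In a tower $w$ of such a system, the atoms inside the image of $j$ fall into families $(j(Z'\times\{s\}))_{s\in S_v}$ with $Z'\subseteq Z_v$. We call these \emph{fragments of type $v$}. If $w$ contains $a_v(w)$ of them, then
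\begin{equation}\label{e:count}
\sum_w a_v(w)\wh D_w=\wh Z_v .
\end{equation}

We need three more lemmas.

\begin{lemma}\label{l:averages}
Let a countable amenable group $G$ act on $Y$. Let $u_1,\dots,u_r\in\Aff(M(Y))$ and $\eta>0$. There are locally constant functions $f_i$ such that $|\int f_i\,d\nu-u_i(\nu)|<\eta$ for all $\nu\in M(Y)$. For any such functions, any sufficiently left-invariant finite set $S\subseteq G$ and any $y\in Y$, there is $\nu\in M(Y)$ with
\[\Big|\frac1{|S|}\sum_{s\in S}f_i(sy)-u_i(\nu)\Big|<\eta\qquad(1\le i\le r).\]
\end{lemma}

\begin{proof}
The functions $\nu\mapsto\int f\,d\nu$ with $f\in C(Y)$ are dense in $\Aff(M(Y))$, by the Hahn--Banach theorem. The second assertion holds because every limit of empirical measures along a F\o lner sequence is invariant.
\end{proof}

When $u_i=\wh C$ we always take $f_i=1_C$.

\begin{lemma}\label{l:face}
Let $F$ be a closed face of a Choquet simplex $K$. Let $k_w(\tau)$ be finitely many positive numbers, and let $u_w\in\Aff(K)$ and $\psi_\tau\in\Aff(F)$ be nonnegative. Assume that $\sum_\tau k_w(\tau)\psi_\tau\le u_w$ on $F$ for all $w$. Then the $\psi_\tau$ extend to nonnegative elements of $\Aff(K)$ which satisfy the same inequalities on $K$.
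\end{lemma}

\begin{proof}
Fix $\tau$ and put $u=\min_w u_w/k_w(\tau)$. The function equal to $\psi_\tau$ on $F$ and to $0$ elsewhere is convex and upper semicontinuous. The function equal to $\psi_\tau$ on $F$ and to $u$ elsewhere is concave and lower semicontinuous, and it dominates the first. Edwards' separation theorem \cite{E} gives an element of $\Aff(K)$ between the two. Subtract $k_w(\tau)$ times this element from each $u_w$, and go on to the next $\tau$.
\end{proof}

\begin{lemma}\label{l:limit}
Let $\nu$ and $\mu$ be Borel probability measures on $Y$ and $X$. Let $\mathcal P_n$ be clopen partitions of $X$ with mesh tending to $0$, and let $\varphi_n$ be partial Borel maps from $Y$ to $\mathcal P_n$. Assume that:
\begin{itemize}
\item for $\nu$-almost every $y$, the sets $\varphi_n(y)$ are eventually defined and decreasing, with intersection $\{\Phi(y)\}$;
\item $\nu(\varphi_n=A)\le c_n\mu(A)$ for all $A\in\mathcal P_n$, where $c_n\to1$.
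\end{itemize}
Then $\Phi_*\nu=\mu$.
\end{lemma}

\begin{proof}
A clopen set $B$ is a union of atoms of $\mathcal P_n$ for large $n$. Hence $\Phi_*\nu(B)=\lim_n\nu(\varphi_n\subseteq B)\le\mu(B)$. The same applies to $X\setminus B$.
\end{proof}

\section{Choosing the ample group}\label{s:abs}

We use the following case of the absorption theorem; see \cite{GPS,Ma} and \cite{M}.

\begin{theorem}\label{t:abs}
Let $\Gamma$ be a minimal ample group. Merging finitely many of its orbits into larger classes gives an equivalence relation which is orbit equivalent to the one induced by $\Gamma$.
\end{theorem}

Let $T$ be a minimal homeomorphism, and let $A\subseteq X$ be a nonempty finite set that meets each $T$-orbit at most once. Let $F_A(T)$ be the group of elements of the topological full group of $T$ that preserve the forward orbit of each point of $A$. This is a minimal ample group, and $M(F_A(T))=M(T)$. Its orbits are those of $T$, except that the orbit of each $a\in A$ is cut between $T^{-1}a$ and $a$. It is exhausted by the unit systems of Kakutani--Rokhlin partitions whose bases shrink to $A$. See \cite{MR,P} for these facts.

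\begin{lemma}\label{l:per}
If $p\in\Per(F_A(T))$, there is a continuous $\chi\colon X\to\Z/p\Z$ which satisfies $\chi\circ T=\chi+1$ and vanishes on $A$.
\end{lemma}

\begin{proof}
Any unit system is refined by one of the Kakutani--Rokhlin partitions above, whose heights are then also multiples of $p$. Let $\chi$ be the number of the floor, modulo $p$.
\end{proof}

\begin{prop}\label{p:choice}
Let $T$ be a minimal homeomorphism of $X$.
\begin{enumerate}
\item There is a minimal ample group $\Gamma$ with the same orbits as $T$.
\item There is a minimal ample group $\Lambda$ with $\Per(\Lambda)=\{1\}$, such that the orbits of $T$ are obtained by merging two $\Lambda$-orbits.
\end{enumerate}
In both cases the invariant measures of the group are those of $T$.
\end{prop}

\begin{proof}
Fix $x\in X$. For each prime $p$ such that $\Z/p\Z$ is a factor of $T$, let $\chi_p$ be the unique factor map vanishing at $x$. By minimality, $(\chi_p)_p$ maps $X$ onto $\prod_p\Z/p\Z$. Consider the set of points at which no $\chi_p$ vanishes. If there are finitely many such primes, it is a nonempty clopen set; otherwise it maps onto an uncountable product. In both cases it contains a point $y$ outside the orbit of $x$.

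Put $\Lambda_0=F_{\{x,y\}}(T)$. Lemma \ref{l:per} gives $\Per(\Lambda_0)=\{1\}$. The orbits of $T$ are obtained by merging two pairs of $\Lambda_0$-orbits. By Theorem \ref{t:abs}, the relation induced by $T$ is orbit equivalent to that of $\Lambda_0$, and also to that of $\Lambda_0$ with one pair of orbits merged. Conjugating $\Lambda_0$ by these two orbit equivalences gives $\Gamma$ and $\Lambda$. The last assertion holds because the measures involved are nonatomic.
\end{proof}

\section{A first realization theorem}\label{s:amen}

A \emph{castle} for a free action of $G$ on $Y$ is a finite family $(S_\tau,C_\tau)$, with $S_\tau\subseteq G$ finite and $C_\tau$ nonempty and clopen, such that the \emph{floors} $sC_\tau$, $s\in S_\tau$, are pairwise disjoint. We use the following form of the Ornstein--Weiss lemma \cite{KS}. If $G$ is amenable, there are castles whose shapes $S_\tau$ are as left-invariant as we wish and whose complement has uniformly small measure on $M(Y)$. By partitioning the $C_\tau$, we can make the floors as small as we wish.

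\begin{theorem}\label{t:amenable}
Let a countably infinite amenable group $G$ act freely and minimally on $Y$. Let $T$ be a minimal homeomorphism of $X$, let $\pi\colon M(Y)\to M(T)$ be an affine homeomorphism, and let $x_0\in X$. Then there is an action of $G$ on $X$ such that:
\begin{enumerate}
\item it fixes $x_0$ and is free on $X\setminus\{x_0\}$;
\item the orbit of each $x\neq x_0$ is $\{T^nx:n\in\Z\}\setminus\{x_0\}$;
\item it realizes $Y$ along $\pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Gamma$ be given by Proposition \ref{p:choice}(1), and identify $M(Y)$ with $M(\Gamma)$ through $\pi$. Write $\Gamma$ as an increasing union of finite subgroups $\Gamma_n$, and $G$ as an increasing union of finite sets $F_n\ni1$.

At stage $n$ we have a castle $(S_\sigma,C_\sigma)_{\sigma\in I_n}$ in $Y$, and a $\Gamma$-castle
\[j_n\colon\bigsqcup_{\sigma\in I_n}Z_\sigma\times S_\sigma\to X\]
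with the same shapes. The complement $U_n$ of the image of $j_n$ contains $x_0$, and
\begin{equation}\label{e:inv1}
\wh Z_\sigma<\wh C_\sigma\qquad(\sigma\in I_n).
\end{equation}
We start from $I_1=\emptyset$ and $U_1=X$. The first three steps below describe the passage from $n$ to $n+1$.

\medskip
\textbf{Step 1. Counting.}
Choose a unit system that refines $j_n$, whose group contains $\Gamma_n$, and whose partition $\mathcal P_n$ has mesh less than $2^{-n}$. We also ask that the atom $U\subseteq U_n$ containing $x_0$ satisfy $\wh U<2^{-n}$. Remove $U$ from its tower. We obtain towers $w$ which cover $X\setminus U$, so that $\sum_wh_w\wh D_w=1-\wh U$.

Using \eqref{e:inv1} and $\wh U>0$, fix $0<\theta<2^{-n}$ such that
\begin{equation}\label{e:theta}
(1+3\theta)\wh Z_\sigma<\wh C_\sigma\quad(\sigma\in I_n),\qquad(1+3\theta)(1-\wh U)<1 .
\end{equation}
Apply Lemma \ref{l:averages} to the functions $\wh D_w$ and $\wh C_\sigma$ with a very small $\eta$, and let $f_w$ be the function corresponding to $\wh D_w$. Then take a castle $(S_\tau,C_\tau)_{\tau\in I_{n+1}}$ with very invariant shapes and very small complement. We ask that its floors have diameter less than $2^{-n}$, and that all the $f_w$ and $1_{C_\sigma}$ be constant on each floor.

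Let $\nu_\tau$ be the measure given by the lemma for $S_\tau$ and the points of $C_\tau$. For $\nu\in M(Y)$, the sum $\sum_\tau|S_\tau|\wh D_w(\nu_\tau)\,\nu(C_\tau)$ is within $\eta$ of the integral of $f_w$ over the castle. So it is as close as we wish to $\wh D_w(\nu)$, uniformly in $\nu$. Put
\[k_w^\pm(\tau)=\big\lfloor(1\pm2\theta)\,|S_\tau|\,\wh D_w(\nu_\tau)\big\rfloor ,\]
replacing a negative value by $0$. Now $\min\wh D_w>0$ and $(1-\theta)(1+2\theta)>1$. Rounding costs at most $\sum_\tau\wh C_\tau\le1/\min_\tau|S_\tau|$. We may therefore assume that
\begin{equation}\label{e:k}
(1-3\theta)\wh D_w\le\sum_\tau k_w^-(\tau)\wh C_\tau<\wh D_w<(1-\theta)\sum_\tau k_w^+(\tau)\wh C_\tau .
\end{equation}

\medskip
\textbf{Step 2. A layout for each shape.}
A \emph{$\sigma$-slot} of $\tau$ is a set $S_\sigma c$ such that $c\in S_\tau$, $cC_\tau\subseteq C_\sigma$ and $F_nS_\sigma c\subseteq S_\tau$. The slots of $\tau$ are pairwise disjoint. If $S_\tau$ is sufficiently invariant, it has at least $|S_\tau|(\wh C_\sigma(\nu_\tau)-2\eta)$ slots of type $\sigma$. By \eqref{e:count} and \eqref{e:theta}, for $\eta$ small this exceeds $\sum_wk_w^+(\tau)a_\sigma(w)$. The second inequality in \eqref{e:theta} gives $\sum_wk_w^+(\tau)h_w\le|S_\tau|$.

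Take $k_w^+(\tau)$ numbered copies of each tower $w$. By these two estimates, we can assign the atoms of all the copies to distinct cells of $S_\tau$, as follows. Each fragment of type $\sigma$ receives its own $\sigma$-slot $S_\sigma c$, its atom of index $s$ going to the cell $sc$. The remaining atoms go to arbitrary free cells. Call a cell \emph{firm} if it is assigned to an atom in one of the first $k_w^-(\tau)$ copies of some $w$.

\medskip
\textbf{Step 3. Filling the layout.}
By minimality $\wh C_\tau>0$, so we can choose piles with $(1-\theta)\wh C_\tau<\wh Z_\tau<\wh C_\tau$. Then \eqref{e:k} gives
\[\sum_\tau k_w^-(\tau)\wh Z_\tau<\wh D_w<\sum_\tau k_w^+(\tau)\wh Z_\tau .\]
Apply Lemma \ref{l:piles} twice. First map $\bigsqcup_\tau Z_\tau\times\{1,\dots,k_w^-(\tau)\}$ into $D_w$. Then map the rest of $D_w$ into $\bigsqcup_\tau Z_\tau\times\{k_w^-(\tau)+1,\dots,k_w^+(\tau)\}$.

Transport these identifications from $D_w$ to the other atoms of $w$ by the group of the unit system, and follow the layout of Step 2. We obtain a bijective $\Gamma$-map from a clopen subset of $\bigsqcup_\tau Z_\tau\times S_\tau$ onto $X\setminus U$. Its domain contains $Z_\tau\times\{s\}$ for every firm cell $s$.

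The complement of that domain has measure function $\sum_\tau|S_\tau|\wh Z_\tau-(1-\wh U)$, which is less than $\wh U$. So we can map it into $U\setminus\{x_0\}$. This defines $j_{n+1}$, with $x_0\in U_{n+1}\subseteq U$, and \eqref{e:inv1} holds at stage $n+1$.

\medskip
\textbf{Step 4. The action.}
Put $g\cdot j_n(z,s)=j_n(z,gs)$ whenever $s$ and $gs$ belong to the same shape $S_\sigma$, with $z\in Z_\sigma$. Each column of $j_n$ sits in a column of $j_{n+1}$ through a right translation $s\mapsto sc$, so these definitions agree with one another.

Since $\bigcap_nU_n=\{x_0\}$, each $x\ne x_0$ is in the image of $j_n$ for large $n$. By the definition of a slot, $g\cdot x$ is then defined at stage $n+1$ for all $g\in F_n$. We thus obtain a free action of $G$ on $X\setminus\{x_0\}$, given locally by elements of $\Gamma$. Homeomorphisms of $X\setminus\{x_0\}$ extend to its one-point compactification $X$, which proves (1).

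Each column lies in a $\Gamma$-orbit. Two $\Gamma_n$-equivalent points other than $x_0$ lie in the same column of $j_{n+1}$ when $n$ is large. This proves (2).

\medskip
\textbf{Step 5. The isomorphism.}
Suppose that $y\in sC_\tau$, where $\tau\in I_{n+1}$ and $s$ is firm. Let $\varphi_n(y)\in\mathcal P_n$ be the atom assigned to $s$. It contains the floor $j_{n+1}(Z_\tau\times\{s\})$. For an atom $A$ of the tower $w$ we have $\nu(\varphi_n=A)=\sum_\tau k_w^-(\tau)\nu(C_\tau)$, so \eqref{e:k} yields
\begin{equation}\label{e:phi}
(1-3\theta)\wh A(\nu)\le\nu(\varphi_n=A)\le\wh A(\nu).
\end{equation}

Say that $y$ is \emph{$n$-good} if $\varphi_n(y)$ is defined and disjoint from $U_n$. In that case the cell of $y$ belongs to a slot filled by a fragment. Hence there are $\sigma\in I_n$ and $s\in S_\sigma$ with
\begin{equation}\label{e:good}
y\in sC_\sigma\quad\text{and}\quad\varphi_n(y)\subseteq j_n(Z_\sigma\times\{s\}).
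\end{equation}
In particular $\varphi_n(y)\subseteq\varphi_{n-1}(y)$ whenever the latter is defined.

By \eqref{e:phi}, the points that are not $n$-good have measure at most $3\cdot2^{-n}+2^{-n+1}$. Let $Y_0$ be the set of $y$ such that each point of $Gy$ is $n$-good for all large $n$. By the Borel--Cantelli lemma, $Y_0$ is full. For $y\in Y_0$, let $\Phi(y)$ be the point to which the sets $\varphi_n(y)$ eventually decrease. Lemma \ref{l:limit} gives $\Phi_*\nu=\pi(\nu)$.

By \eqref{e:good}, the point $\Phi(y)$ determines the floor of stage $n$ that contains $y$, for all large $n$. These floors shrink, so $\Phi$ is injective.

Finally let $g\in G$ and $y\in Y_0$, and take $n$ large. Since $y$ is $n$-good and $g\in F_n$, we can write $y=sy'$ with $y'\in C_\tau$, $\tau\in I_{n+1}$ and $s,gs\in S_\tau$. Since $y$ is $(n+1)$-good, the cells of $y$ and $gy$ in the next layout belong to one slot, filled by one fragment. Hence $\varphi_{n+1}(gy)=g\cdot\varphi_{n+1}(y)$. Letting $n\to\infty$ gives $\Phi(gy)=g\cdot\Phi(y)$.
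\end{proof}

In general one cannot ask for a free action on all of $X$. Suppose that $G$ has an element of order $3$ and acts freely with the same orbits as $T$. That element has a clopen fundamental domain, of measure $1/3$. This is impossible when $T$ is the dyadic odometer.

\section{The realization theorem}\label{s:Z}

For $G=\Z$ we now remove the exceptional point and allow nonminimal targets. We can no longer pad a layout with points near $x_0$, so the lengths must match exactly. This is where $\Per(\Lambda)$ comes in.

We use the marker lemma: an aperiodic zero-dimensional system has, for every $N$, a clopen set which meets every orbit and whose return times lie between $N$ and $2N$; see \cite{DK}.

\begin{prop}\label{p:Z}
Let $\Lambda$ be a minimal ample group, and let $x_0,x_1$ be points in different $\Lambda$-orbits. Let $(Y_i,S_i)_{i\ge1}$ be finitely or countably many aperiodic systems, and let $\pi_i$ be affine homeomorphisms from the $M(S_i)$ onto pairwise disjoint closed faces of $M(\Lambda)$. Assume that $\Z/p\Z$ is a factor of every $S_i$ for all $p\in\Per(\Lambda)$.

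Then there is a homeomorphism $T'$ of $X$ which realizes each $Y_i$ along $\pi_i$ and has the following properties:
\begin{itemize}
\item $T'x_1=x_0$, and $T'$ is locally given by elements of $\Lambda$ on $X\setminus\{x_1\}$;
\item $\Lambda$ is contained in the topological full group of $T'$.
\end{itemize}
\end{prop}

\begin{proof}
Let $Y^n=\bigsqcup_{i\le n}Y_i$, with the transformation $S$ given by the $S_i$. In a Choquet simplex, the convex hull of finitely many disjoint closed faces is a closed face, and it is their free join. So the $\pi_i$ identify $M(Y^n)$ with a closed face of $M(\Lambda)$. Write $\Lambda$ as an increasing union of finite subgroups $\Lambda_n$, and put $\delta_n=2^{-n-2}$.

At stage $n$ we have a bijective $\Lambda$-castle
\[j_n\colon\bigsqcup_{v\in V_n}Z_v\times\{0,\dots,h_v-1\}\to X .\]
The point $x_0$ is in the bottom floor of a tower $a\in V_n$, and $x_1$ is in the top floor of a tower $b\in V_n$. We also have clopen sets $C_v\subseteq Y^n$, possibly empty, such that the sets $S^iC_v$, $0\le i<h_v$, partition $Y^n$. They satisfy
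\begin{equation}\label{e:inv2}
(1-\delta_n)\wh C_v\le\wh Z_v\quad\text{on }M(Y^n).
\end{equation}
Thus every orbit in $Y^n$ is cut into intervals labelled by elements of $V_n$. We call these intervals \emph{letters}; a letter $v$ has length $h_v$. At stage $0$ there is one tower, of height one, and $Y^0=\emptyset$.

We now pass from $n$ to $n+1$. Note that \eqref{e:inv2} remains true on $M(Y^{n+1})$, since the $C_v$ lie in $Y^n$.

\medskip
\textbf{Step 1. Long blocks.}
Choose a unit system that refines $j_n$, whose group contains $\Lambda_n$ and whose atoms have diameter less than $2^{-n}$. By minimality we may assume that each of its towers $w$ contains at least two fragments of each type. By refining the partition, we may also assume that $x_0$ and $x_1$ lie in different towers.

Let $p$ and $q$ be the greatest common divisors of the $h_v$ and of the $h_w$ respectively. Then $p$ divides $q$, and $q\in\Per(\Lambda)$. Take a continuous $\chi\colon Y^{n+1}\to\Z/q\Z$ with $\chi\circ S=\chi+1$. On $Y^n$, the position of a point inside its letter differs from $\chi$, modulo $p$, by a continuous invariant function. Adding a lift of that function to $\chi$, we may assume that $\chi\equiv0\pmod p$ on every $C_v$.

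Fix $L\ge\max_vh_v$ so large that every multiple of $p$ which is at least $L$ is the length of a word on $V_n$ beginning with $a$ and ending with $b$. Put $J=2^{n+1}$, so that $1/J=2\delta_n$.

Apply Lemma \ref{l:averages} to the functions $\wh D_w$ and $\wh C_v$ on $M(Y^{n+1})$ with a very small $\eta$, and let $f_w$ correspond to $\wh D_w$. The marker lemma for $S^q$ on $\chi^{-1}(0)$ gives a clopen subset of $\chi^{-1}(0)$ whose return times under $S$ are very large, bounded, and multiples of $q$. Partition it into clopen sets $C$ with the following properties:
\begin{itemize}
\item the return time is a constant $H$ on $C$;
\item for $0\le i<H$, the set $S^iC$ has diameter less than $2^{-n}$ and lies in a single space $Y_m$;
\item all the $f_w$ and $1_{C_v}$ are constant on each of these sets $S^iC$.
\end{itemize}

Split each $C$ into clopen sets $C_\tau$, indexed by $\tau=(C,l)$ with $1\le l\le J$, such that $\wh C_\tau$ is as close as we wish to $\wh C/J$. To do this, take a much sparser marker set, and number the visits to $C$ between consecutive markers cyclically.

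Divide the integer interval $[3L,H-3L)$ into $J$ intervals of nearly equal length. Let $I_\tau$ be $[0,H)$ with the $l$-th of them removed. For $H$ large, $I_\tau$ is very invariant. Let $\nu_\tau$ be the measure given by Lemma \ref{l:averages} for $I_\tau$ and the points of $C$. Below, $o(H)$ denotes a quantity whose ratio to $H$ can be made arbitrarily small, uniformly in $\tau$, by taking $\eta$ small and then $H$ large.

We have $\sum_wh_w\wh D_w=1$ and $\min\wh D_w>0$, and $q$ divides $H$. So there are positive integers $k_w(\tau)$ such that
\begin{equation}\label{e:round}
k_w(\tau)=H\wh D_w(\nu_\tau)+O(1),\qquad\sum_wk_w(\tau)h_w=H .
\end{equation}
Indeed, rounding down leaves a bounded multiple of $q$, which is an integer combination of the $h_w$ with bounded coefficients.

For $y\in C$ we get $k_w(\tau)=\frac J{J-1}\sum_{i\in I_\tau}f_w(S^iy)+o(H)$. The average of this over $l$ is $\sum_{i<H}f_w(S^iy)+o(H)$. Multiplying by $\nu(C)$ and summing over $C$, we see that $\sum_\tau k_w(\tau)\wh C_\tau$ is as close as we wish to $\wh D_w$ on $M(Y^{n+1})$. We may thus assume that
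\begin{equation}\label{e:use}
(1-\delta_{n+1})\sum_\tau k_w(\tau)\wh C_\tau\le(1-\delta_{n+1}/2)\wh D_w\quad\text{on }M(Y^{n+1}).
\end{equation}

\medskip
\textbf{Step 2. A word for each block.}
Take $k_w(\tau)$ copies of each tower $w$. By \eqref{e:count} and \eqref{e:round}, together they contain $H\wh Z_v(\nu_\tau)+O(1)$ fragments of type $v$, and they have exactly $H$ atoms. We arrange these fragments into a word of length $H$ which begins with $a$ and ends with $b$. If $C$ lies outside $Y^n$, any such arrangement will do.

Suppose that $C\subseteq Y^n$. The orbit segment $(S^iy)_{i<H}$ carries the same letters for all $y\in C$. Call such a letter \emph{kept} if it occupies an interval contained in $I_\tau\cap[L,H-L)$. By \eqref{e:inv2}, the number of kept letters $v$ is at most
\[(1-2\delta_n)H\wh C_v(\nu_\tau)+o(H)\le\frac{1-2\delta_n}{1-\delta_n}\,H\wh Z_v(\nu_\tau)+o(H).\]
Since $\min\wh Z_v>0$, we can put a fragment of the right type at the position of every kept letter. After that, at least $cH$ fragments of each type remain, where $c>0$ does not depend on $H$.

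The kept letters form two nonempty runs, and leave three gaps. The two outer gaps have lengths between $L$ and $2L$, and these lengths are multiples of $p$ by the choice of $\chi$. Fill each outer gap with a word that begins with $a$ and ends with $b$; this takes a bounded number of fragments. Put all the remaining fragments in the middle gap, in any order. They fit exactly, because the total length is $H$.

\medskip
\textbf{Step 3. The new castle.}
Apply Lemma \ref{l:face} to \eqref{e:use}, with $\psi_\tau=(1-\delta_{n+1})\wh C_\tau$. By Lemma \ref{l:piles}, choose piles $Z_\tau$ such that $\wh Z_\tau$ is very slightly larger than the extension of $\psi_\tau$. Then
\[(1-\delta_{n+1})\wh C_\tau\le\wh Z_\tau\ \text{ on }M(Y^{n+1}),\qquad\sum_\tau k_w(\tau)\wh Z_\tau<\wh D_w\ \text{ on }M(\Lambda).\]
So there is a $\Lambda$-map from $\bigsqcup_\tau Z_\tau\times\{1,\dots,k_w(\tau)\}$ into $D_w$. Transport it to the other atoms of $w$ by the group of the unit system, and stack the resulting pieces according to the word of Step 2. This gives a tower of height $H$ over each $Z_\tau$.

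What remains of each $w$ becomes one more tower. We stack its fragments in any order that begins with $a$ and ends with $b$, and we let the corresponding subset of $Y^{n+1}$ be empty.

The points $x_0$ and $x_1$ lie in different fragments, of types $a$ and $b$. After exchanging fragments of equal type within a tower, we may assume that the fragment of $x_0$ comes first in its tower, and that the fragment of $x_1$ comes last in its tower. This defines $j_{n+1}$, and \eqref{e:inv2} holds at stage $n+1$.

\medskip
\textbf{Step 4. Passing to the limit.}
Put $T'j_n(z,i)=j_n(z,i+1)$ whenever $j_n(z,i)$ is not in a top floor. These definitions agree with one another. All the top floors of stage $n+1$ lie in the floor of stage $n$ that contains $x_1$. Similarly, all the bottom floors lie in the floor that contains $x_0$. The diameters of the floors tend to $0$. So $T'$ is a homeomorphism from $X\setminus\{x_1\}$ to $X\setminus\{x_0\}$, and it extends continuously by $T'x_1=x_0$.

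Each column of $j_{n+1}$ is a union of $\Lambda_n$-orbits. Hence $\Lambda$ is contained in the topological full group of $T'$.

For $v\in V_n$ and $y\in S^iC_v$ with $0\le i<h_v$, put $\varphi_n(y)=j_n(Z_v\times\{i\})$. If the letter containing $y$ is kept, then $\varphi_{n+1}(y)\subseteq\varphi_n(y)$. The points of $Y^n$ whose letter is not kept have measure at most $1/J+o(1)$, which we may assume to be at most $2^{-n}$. We may also assume that the points which end a letter of stage $n+1$ have measure at most $2^{-n}$.

By the Borel--Cantelli lemma, each $Y_i$ has a full subset on which both events occur only finitely often. On that set the $\varphi_n(y)$ eventually decrease to a point $\Phi(y)$. Moreover $\varphi_n(Sy)=T'\varphi_n(y)$ for large $n$, so $\Phi\circ S=T'\circ\Phi$.

For large $n$, the point $\Phi(y)$ determines $\varphi_n(y)$, and hence determines $y$ to within $2^{-n+1}$. So $\Phi$ is injective. Finally \eqref{e:inv2} and Lemma \ref{l:limit} give $\Phi_*\nu=\pi_i(\nu)$ for all $\nu\in M(S_i)$.
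\end{proof}

Recall that an orbit equivalence between minimal homeomorphisms is \emph{strong} if each of its two orbit cocycles has at most one point of discontinuity.

\begin{theorem}[The realization theorem]\label{t:main}
Let $T$ be a minimal homeomorphism of $X$. Let $(Y_i,S_i)$ be finitely or countably many aperiodic zero-dimensional systems, and let $\pi_i$ be affine homeomorphisms from the $M(S_i)$ onto pairwise disjoint closed faces of $M(T)$. Then there is a homeomorphism $T'$ with the same orbits as $T$ which realizes each $Y_i$ along $\pi_i$.

If every finite cyclic factor of $T$ is a factor of every $S_i$, then $T'$ can be chosen so that the identity map is a strong orbit equivalence between $T$ and $T'$.
\end{theorem}

\begin{proof}
Let $\Lambda$ be given by Proposition \ref{p:choice}(2), and pick $x_0$ and $x_1$ in the two merged orbits. Since $\Per(\Lambda)=\{1\}$, Proposition \ref{p:Z} applies. The orbits of the resulting $T'$ are the $\Lambda$-orbits with those of $x_0$ and $x_1$ merged. These are the orbits of $T$.

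For the second assertion, take any $x_0\in X$ and put $x_1=T^{-1}x_0$ and $\Lambda=F_{\{x_0\}}(T)$. Lemma \ref{l:per} shows that Proposition \ref{p:Z} applies. Away from $x_1$, both $T$ and $T'$ are locally given by elements of $\Lambda$. As $\Lambda$ lies in both topological full groups, the two cocycles are continuous away from $x_1$.
\end{proof}

Taking one face equal to $M(T)$ gives the statement of the introduction. In that case both hypotheses are as weak as possible: $T'$ is itself an aperiodic zero-dimensional system, and strongly orbit equivalent systems have the same finite cyclic factors \cite{GPS}.

\section{Connection to earlier realization theorems}

Every aperiodic ergodic system has a uniquely ergodic minimal Cantor model, by the Jewett--Krieger theorem. Applying Theorem \ref{t:main} to faces which are single points therefore recovers the orbit realization theorems of Ormes and of Kornfeld and Ormes. The following consequences involve arbitrary simplices.

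\begin{cor}
Let $T$ be a minimal homeomorphism of $X$. Let $h\colon M(T)\to[0,\infty]$ be the limit of a nondecreasing sequence of nonnegative, upper semicontinuous affine functions. Then $h$ is the entropy function of a homeomorphism with the same orbits as $T$.
\end{cor}

\begin{proof}
Downarowicz and Serafin \cite{DS} proved that every such function on a metrizable Choquet simplex is, up to an affine homeomorphism, the entropy function of a minimal Cantor system. Apply Theorem \ref{t:main} to that system.
\end{proof}

\begin{cor}
Suppose that $M(T)$ has a closed face which is affinely homeomorphic to the Poulsen simplex. Then there is a homeomorphism $T'$ with the same orbits as $T$ such that every aperiodic ergodic system is isomorphic to $(X,\mu,T')$ for some $\mu\in M(T)$.
\end{cor}

\begin{proof}
Downarowicz \cite{D} constructed a minimal zero-dimensional system which carries a copy of every aperiodic ergodic system. Like every metrizable Choquet simplex, its simplex is affinely homeomorphic to a closed face of the Poulsen simplex \cite{LOS}. Apply Theorem \ref{t:main}.
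\end{proof}

Lastly, Glasner and Liu \cite{GL} recently proved that every minimal Cantor action of a countable amenable group has the same invariant measures as some minimal homeomorphism $T$. If the action is free, Theorem \ref{t:amenable} applies with $\pi$ equal to the identity. It produces a second action on the same space, isomorphic to the first for each of these measures, whose orbits are those of $T$ apart from one fixed point. We do not know whether that fixed point can be removed for every torsion-free amenable group.

\begin{thebibliography}{GMPS}
\bibitem[D]{D} T. Downarowicz, \emph{Minimal models for noninvertible and not uniquely ergodic systems}, Israel J. Math. 156 (2006).
\bibitem[DK]{DK} T. Downarowicz and O. Karpel, \emph{Dynamics in dimension zero. A survey}, Discrete Contin. Dyn. Syst. 38 (2018).
\bibitem[DS]{DS} T. Downarowicz and J. Serafin, \emph{Possible entropy functions}, Israel J. Math. 135 (2003).
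\bibitem[E]{E} D. A. Edwards, \emph{S\'eparation des fonctions r\'eelles d\'efinies sur un simplexe de Choquet}, C. R. Acad. Sci. Paris 261 (1965).
\bibitem[GMPS]{GMPS} T. Giordano, H. Matui, I. F. Putnam and C. F. Skau, \emph{Orbit equivalence for Cantor minimal $\Z^d$-systems}, Invent. Math. 179 (2010).
\bibitem[GPS]{GPS} T. Giordano, I. F. Putnam and C. F. Skau, \emph{Topological orbit equivalence and $C^*$-crossed products}, J. Reine Angew. Math. 469 (1995).
\bibitem[GL]{GL} E. Glasner and C. Liu, \emph{Comparison and almost finiteness for actions of amenable groups}, arXiv:2609.23702.
\bibitem[GW]{GW} E. Glasner and B. Weiss, \emph{Weak orbit equivalence of Cantor minimal systems}, Internat. J. Math. 6 (1995).
\bibitem[KS]{KS} D. Kerr and G. Szab\'o, \emph{Almost finiteness and the small boundary property}, Comm. Math. Phys. 374 (2020).
\bibitem[KO]{KO} I. Kornfeld and N. Ormes, \emph{Topological realizations of families of ergodic automorphisms, multitowers and orbit equivalence}, Israel J. Math. 155 (2006).
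\bibitem[K]{K} W. Krieger, \emph{On a dimension for a class of homeomorphism groups}, Math. Ann. 252 (1979/80).
\bibitem[LOS]{LOS} J. Lindenstrauss, G. Olsen and Y. Sternfeld, \emph{The Poulsen simplex}, Ann. Inst. Fourier 28 (1978).
\bibitem[Ma]{Ma} H. Matui, \emph{An absorption theorem for minimal AF equivalence relations on Cantor sets}, J. Math. Soc. Japan 60 (2008).
\bibitem[M]{M} J. Melleray, \emph{A dynamical proof of Matui's absorption theorem}, arXiv:2501.17263.
\bibitem[MR]{MR} J. Melleray and S. Robert, \emph{From invariant measures to orbit equivalence, via locally finite groups}, Ann. H. Lebesgue 6 (2023).
\bibitem[O]{O} N. Ormes, \emph{Strong orbit realization for minimal homeomorphisms}, J. Anal. Math. 71 (1997).
\bibitem[OW]{OW} D. Ornstein and B. Weiss, \emph{Ergodic theory of amenable group actions. I. The Rohlin lemma}, Bull. Amer. Math. Soc. 2 (1980).
\bibitem[P]{P} I. F. Putnam, \emph{Cantor minimal systems}, University Lecture Series 70, Amer. Math. Soc., 2018.
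\end{thebibliography}

\end{document}
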